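# A short proof of Mazorchuk's classification of simple $\mathfrak q_2$-supermodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk reduced the classification of simple supermodules over the queer Lie superalgebra $\mathfrak q_2$ to that of simple $\mathfrak{gl}_2$-modules. We prove his theorem by solving the defining relations of $\mathfrak q_2$ in $2\times2$ block matrices. The proof uses only the PBW theorem, Schur's lemma and linear algebra.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic zero, and fix a square root of each of its elements. Put $\mathfrak g=\mathfrak{gl}_2(\Bbbk)$. The Lie superalgebra $\mathfrak q=\mathfrak q_2$ has even part $\mathfrak g$ and odd part a second copy $\overline{\mathfrak g}$. In terms of matrix products, its brackets are
$$[a,b]=ab-ba,\qquad [a,\bar b]=\overline{ab-ba},\qquad [\bar a,\bar b]=ab+ba .$$

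We follow the conventions of [M]. Morphisms of supermodules are even, and $\Pi$ denotes parity change. A *primitive ideal* of $U(\mathfrak q)$ is the annihilator of a simple supermodule. A simple supermodule has *highest weight* $\lambda=(\lambda_1,\lambda_2)$ if it contains a homogeneous vector $v\ne0$ with
$$E_{12}v=\overline{E_{12}}\,v=0,\qquad E_{11}v=\lambda_1v,\qquad E_{22}v=\lambda_2v.$$
Its annihilator is denoted by $\mathcal I_\lambda$. A simple supermodule with annihilator $\mathcal I_\lambda$ is *atypical* if $\lambda_1+\lambda_2=0$, and *typical* otherwise. It is *strongly typical* if it is typical and $\lambda_1\lambda_2\neq0$.

**Theorem 1** (Mazorchuk [M, Theorem 1], for uncountable $\Bbbk$).

(i) *Every simple $\mathfrak q$-supermodule has finite length as a $\mathfrak g$-module.*

(ii) *For every primitive ideal $\mathcal I$ of $U(\mathfrak q)$ there are an explicit primitive ideal $I$ of $U(\mathfrak g)$ and an explicit $U(\mathfrak q)$-$U(\mathfrak g)$-bimodule $B$ with the following property. The functor $B\otimes_{U(\mathfrak g)}-$ induces a bijection from the isomorphism classes of simple $\mathfrak g$-modules with annihilator $I$ to the isomorphism classes, up to parity change, of simple $\mathfrak q$-supermodules with annihilator $\mathcal I$.*

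(iii) *A simple $\mathfrak q$-supermodule $N$ satisfies $N\not\cong\Pi N$ if it is atypical or strongly typical. It satisfies $N\cong\Pi N$ if it is typical but not strongly typical.*

Our $B$ and $I$ are given by (4) and (5) below. The statement in [M] says "annihilated by", which there means "with annihilator" (see [M, §2.6] and the proof of the theorem). Section 6 covers the other reading, in which the annihilator merely contains the ideal.

**Previous work.** The proof in [M] uses:

- the structure of highest weight supermodules and Musson's description of primitive ideals;
- Mathieu's twisted localization;
- the Bernstein–Gelfand theory of Harish-Chandra bimodules and projective functors;
- the holonomicity of simple $\mathfrak{sl}_2$-modules.

It treats six classes of primitive ideals separately.

Chen and Mazorchuk [CM] later classified the simple supermodules over superalgebras with a compatible grading in degrees $-1,0,1$, as the tops of Kac modules. The quotient of $\mathfrak q$ by its centre has such a grading, so their theorem applies to atypical supermodules. It does not apply to typical ones. Chen, Coulembier and Mazorchuk [CCM] used projective functors and Kazhdan–Lusztig combinatorics to obtain a weaker kind of reduction that is valid for all $\mathfrak q_n$. I know of no proof of the whole of Theorem 1 other than the one in [M].

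**What is new.** The proof below uses none of this machinery, and the classification has only two cases: the centre of $\mathfrak q$ acts by zero or it does not. The main step is Proposition 3, a normal form for *all* supermodules on which the centre acts by a nonzero scalar.

In that case the even part is $\Bbbk^2\otimes L$, and we label the supermodule by $L$. In [M] the label is a simple constituent of the even part, so our ideal $I$ differs from the one used there. This change removes the distinctions between integral, nonintegral, regular and singular weights. It also gives a single bijection on all simple modules and a bijection between the primitive ideals of $U(\mathfrak g)$ and $U(\mathfrak q)$. The field need not be uncountable.

**Sources of the ideas.** Splitting off a Clifford algebra at nonzero central charge goes back at least to Kac and Todorov [KT]. Chen, Cheng and Suh [CCS] use it for centrally extended Takiff superalgebras. The operator $P$ below is the cubic Dirac operator of Alekseev–Meinrenken [AM] and Kostant [K] for $\mathfrak{sl}_2$, and Lemma 2 is the $\mathfrak{sl}_2$ case of their identities. Section 4 is an elementary instance of the Kac module argument, as in [CM]. The finite length of $\Bbbk^2\otimes L$ for simple $L$ is known (see the introduction of [CCM]); here it follows in a few lines from Lemma 2. We assume no result from these papers.

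**What we assume.** We use three standard facts. Put $V=\Bbbk^2$.

* **(F1)** By the PBW theorem, $U(\mathfrak g)$ is noetherian and $U(\mathfrak q)$ is a finitely generated left $U(\mathfrak g)$-module. Hence every simple $\mathfrak q$-supermodule is a noetherian $\mathfrak g$-module.
* **(F2)** Every endomorphism of a simple $\mathfrak g$-module is a scalar. This is Schur's lemma in Quillen's form [Q].
* **(F3)** Every module over the associative algebra $\mathrm{Mat}_2(\Bbbk)$ has the form $V\otimes M$ for a vector space $M$. Its submodules are the $V\otimes M'$ with $M'\subset M$. The homomorphisms between such modules are the maps $1\otimes f$.

## 2. Relations and two identities

From now on $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$, and $(i,j,k)$ is any cyclic permutation of $(1,2,3)$. With $\mathbf i=\sqrt{-1}$, take the basis
$$e_1=\begin{pmatrix}\mathbf i&0\\0&-\mathbf i\end{pmatrix},\qquad e_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_3=\begin{pmatrix}0&\mathbf i\\ \mathbf i&0\end{pmatrix}$$
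of $\mathfrak{sl}_2$. In $\mathrm{Mat}_2(\Bbbk)$ it satisfies the quaternion relations $e_i^2=-1$ and $e_ie_j=-e_je_i=e_k$.

Write $x_i,z$ for $e_i$ and the identity matrix regarded as even elements of $\mathfrak q$, and $\xi_i,\zeta$ for their odd copies. Then $U(\mathfrak q)$ is defined by the centrality of $z$ and the relations
$$
\begin{array}{ll}
\text{(R1)}\ \ [x_i,x_j]=2x_k, & \text{(R4)}\ \ \{\zeta,\xi_i\}=2x_i,\\[2pt]
\text{(R2)}\ \ [x_i,\xi_i]=0,\quad [x_i,\xi_j]=[\xi_i,x_j]=2\xi_k,\qquad & \text{(R5)}\ \ [x_i,\zeta]=0,\\[2pt]
\text{(R3)}\ \ \xi_i^2=-z,\quad \{\xi_i,\xi_j\}=0, & \text{(R6)}\ \ \zeta^2=z.
\end{array}
$$
We use the Casimir element
$$\Omega=1-x_1^2-x_2^2-x_3^2=(E_{11}-E_{22}+1)^2+4E_{21}E_{12},$$
which is central in $U(\mathfrak g)$.

*The element $z$ acts by a scalar on every simple supermodule $N$.* Indeed, by (F1) the $\mathfrak g$-module $N$ has a simple quotient, and by (F2) $z$ acts on this quotient by a scalar $t$. Then $(z-t)N$ is a proper subsupermodule, so it is zero.

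For an $\mathfrak{sl}_2$-module $M$, define operators on $W=V\otimes M$ by
$$s_i=e_i\otimes1,\qquad y_i=1\otimes x_i,\qquad P=1-\sum_i s_iy_i .$$
We regard $W$ as the tensor product $\mathfrak{sl}_2$-module, so $x_i$ acts on it as $s_i+y_i$.

**Lemma 2.** *On $W$ we have*
$$\{P,s_i\}=2x_i,\qquad P^2=1\otimes\Omega. \tag{1}$$
*Consequently $P$ commutes with each $x_i$.*

*Proof.* Put $C=\sum s_iy_i$. The quaternion relations give $\{C,s_i\}=-2y_i$ and
$$C^2=-\sum_i y_i^2+\sum_{(i,j,k)}s_k[y_i,y_j]=-\sum_i y_i^2+2C.$$
Since $P=1-C$, this proves (1). Finally $2[P,x_i]=[P^2,s_i]=0$. ∎

## 3. Nonzero central charge

Fix $t\ne0$ and put $r=\sqrt t$. A *pair* $(M,w)$ consists of a $\mathfrak g$-module $M$ on which $z=t$ and a $\mathfrak g$-endomorphism $w$ of $M$ such that
$$w^2=\Omega-t^2 .$$
Morphisms of pairs are $\mathfrak g$-homomorphisms that commute with $w$. We also write $w$ for the operator $1\otimes w$ on $W=V\otimes M$.

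Let $T(M,w)=W\oplus W$, with the first summand even and the second odd, and with the action
$$
z=t,\qquad
x_i=\begin{pmatrix}s_i+y_i&0\\0&s_i+y_i\end{pmatrix},\qquad
\xi_i=r\begin{pmatrix}0&s_i\\ s_i&0\end{pmatrix},\qquad
\zeta=\frac1r\begin{pmatrix}0&P-w\\P+w&0\end{pmatrix}. \tag{2}
$$
Relations (R1)–(R3) follow from the quaternion relations and $[y_i,y_j]=2y_k$. Since $w$ commutes with all $s_i$ and $y_i$, Lemma 2 gives (R4), (R5) and $\zeta^2=t^{-1}(P^2-w^2)=t$. So $T(M,w)$ is a $\mathfrak q$-supermodule. Exchanging the two summands shows that
$$\Pi T(M,w)\cong T(M,-w). \tag{3}$$

**Proposition 3.** *The functor $T$ is an equivalence from the category of pairs to the category of $\mathfrak q$-supermodules on which $z=t$.*

*Proof.* Let $N$ be a supermodule on which $z=t$. We bring $\xi_i$, $x_i$ and $\zeta$ into the form (2), in that order.

*Step 1: the $\xi_i$.* By (R3), the operators $\theta_i=\xi_i/r$ anticommute and have square $-1$. Put
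$$\sigma_i=\theta_j\theta_k,\qquad \gamma=-\theta_1\theta_2\theta_3=-\theta_i\sigma_i.$$
Then $\gamma$ commutes with every $\theta_i$, and
$$\sigma_i^2=-1,\qquad \sigma_i\sigma_j=-\sigma_j\sigma_i=\sigma_k,\qquad \gamma^2=1,\qquad \theta_i=\gamma\sigma_i .$$
Thus $e_i\mapsto\sigma_i$ makes $N_{\bar0}$ a $\mathrm{Mat}_2(\Bbbk)$-module. By (F3) we may write $N_{\bar 0}=W=V\otimes M$ for a vector space $M$. Identify $N_{\bar1}$ with $N_{\bar0}$ by the odd involution $\gamma$. Then $N=W\oplus W$, and $\gamma$ exchanges the summands. Letting operators on $W$ act diagonally on $N$, we have $\sigma_i=s_i$ and $\xi_i=r\gamma s_i$, as in (2).

*Step 2: the $x_i$.* By (R2) and the quaternion relations, the even operator $y_i:=x_i-s_i$ commutes with $\xi_1,\xi_2,\xi_3$. It therefore commutes with $\gamma,s_1,s_2,s_3$. By (F3) it is induced, on both summands, by one operator on $M$. Relation (R1) now reads
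$$2s_k+[y_i,y_j]=2s_k+2y_k.$$
So the $y_i$, together with $z=t$, make $M$ a $\mathfrak g$-module. In particular $P$ is defined.

*Step 3: $\zeta$.* Consider the odd operator $\eta=r\zeta-\gamma P$. By (R4) and (1),
$$\{\eta,\xi_i\}=2rx_i-r\{P,s_i\}=0 .$$
Hence $\eta$ commutes with the $s_i$ and anticommutes with $\gamma$. By (F3), this means that
$$\eta=\begin{pmatrix}0&-w\\w&0\end{pmatrix}$$
for an operator $w$ on $M$. So $\zeta$ has the form (2). By (R5) and Lemma 2, $\eta$ commutes with the $x_i$, so $w$ commutes with the $y_i$. Relation (R6) now says that $P^2-w^2=t^2$. Thus $(M,w)$ is a pair and $N=T(M,w)$.

*Morphisms.* A morphism $T(M,w)\to T(M',w')$ commutes with $\gamma$ and the $s_i$, because these are polynomials in the $\xi_i$. So it equals $1\otimes f$ on both summands, for a unique linear map $f:M\to M'$. By (2), a map of this form is a morphism exactly when $f$ is a $\mathfrak g$-homomorphism and $fw=w'f$. ∎

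Let $L$ be a simple $\mathfrak g$-module on which $z=t\ne0$. By (F2), $\Omega$ acts on $L$ by a scalar $c$. Define
$$S(L)=T\bigl(L,\sqrt{c-t^2}\,\bigr).$$

**Corollary 4.** *Every simple supermodule on which $z\neq0$ is isomorphic to $S(L)$ or $\Pi S(L)$ for such an $L$, unique up to isomorphism. Each $S(L)$ is simple, and $S(L)\cong\Pi S(L)$ if and only if $c=t^2$.*

*Proof.* A simple pair is a simple module over the Lie algebra $\mathfrak{sl}_2\oplus\Bbbk\cong\mathfrak g$, with the central generator acting as $w$. By (F2), $w$ is a scalar. So the simple pairs are exactly the $(L,\pm\sqrt{c-t^2})$ with $L$ simple. Now apply Proposition 3 and (3). ∎

## 4. Zero central charge

For a $\mathfrak g$-module $M$ on which $z=0$, let $K(M)=M\oplus M$, with the first summand even and the second odd, and with the action
$$
z=0,\qquad x_i=\begin{pmatrix}x_i&0\\0&x_i\end{pmatrix},\qquad
\xi_i=\begin{pmatrix}0&2x_i\\0&0\end{pmatrix},\qquad
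\zeta=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
Relations (R1)–(R6) are immediate.

Let $L$ be a simple $\mathfrak g$-module on which $z=0$. The only candidates for a proper nonzero subsupermodule of $K(L)$ are $L\oplus0$ and $0\oplus L$. The first is not stable under $\zeta$. The second is a subsupermodule exactly when $L$ is the trivial module $\Bbbk$. So $K(L)$ has a unique simple quotient $S(L)$, namely
$$S(L)=K(L)\quad\text{if } L\not\cong\Bbbk,\qquad\qquad S(\Bbbk)=\Bbbk .$$

**Proposition 5.** *Every simple supermodule $N$ on which $z=0$ is isomorphic to $S(L)$ or $\Pi S(L)$ for such an $L$, unique up to isomorphism. Moreover $N\not\cong\Pi N$.*

*Proof.* By (R3), the $\xi_i$ anticommute and square to zero on $N$, so their common kernel is nonzero. This kernel is graded, and it is $\mathfrak g$-stable by (R2). After a parity change we may assume that its even part $L$ is nonzero.

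Let $L'\subset L$ be a nonzero $\mathfrak g$-submodule. By (R4)–(R6), the map
$$K(L')\to N,\qquad (u,v)\mapsto u+\zeta v$$
is a nonzero morphism, so it is surjective. Comparing even parts gives $L'=N_{\bar0}\supset L$. Hence $L$ is simple and $N\cong S(L)$.

The quotient $S(L)/\zeta S(L)$ is the $\mathfrak g$-module $L$ placed in even degree. This proves both the uniqueness of $L$ and the last assertion. ∎

## 5. Proof of Theorem 1

By Corollary 4 and Proposition 5, the map $L\mapsto S(L)$ is a bijection from the isomorphism classes of all simple $\mathfrak g$-modules to the isomorphism classes, up to parity change, of all simple $\mathfrak q$-supermodules. Below, $t$ and $c$ denote the scalars by which $z$ and $\Omega$ act on $L$.

### Part (i)

If $t=0$, then $S(L)$ is $L\oplus L$ or $L$ as a $\mathfrak g$-module. So let $t\ne0$. We must show that the $\mathfrak{sl}_2$-module $W=V\otimes L$ has finite length.

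*Claim. If $p^2=c$, then the submodule $(P+p)W$ is simple or zero.*

Let $X$ be a nonzero submodule of $(P+p)W$. Since $P^2=p^2$, we have $P=p$ on $X$. The space $X'=X+\sum_i s_iX$ is stable under the $s_i$. It is also stable under the $x_i$, because $[x_i,s_l]=[s_i,s_l]$ for all $l$. Hence it is stable under the $y_i$. By (F3) and the simplicity of $L$, we get $X'=W$. For $v\in X$, (1) gives
$$(P+p)v=2pv\in X,\qquad (P+p)s_iv=\{P,s_i\}v=2x_iv\in X .$$
So $(P+p)W=(P+p)X'\subset X$, which proves the claim.

If $c\ne0$, then $W=(P+p)W\oplus(P-p)W$ has length at most two.

If $c=0$, consider the chain $0\subset PW\subset\ker P\subset W$. By the claim, $PW$ and $W/\ker P\cong PW$ are simple or zero. For $v\in\ker P$ we have $2x_iv=Ps_iv\in PW$. So $\mathfrak{sl}_2$ acts by zero on $\ker P/PW$. This subquotient of $S(L)$ is noetherian by (F1), so it is finite dimensional. ∎

### Part (ii)

*The bimodule.* Let $I$ be a primitive ideal of $U(\mathfrak g)$, and put $A=U(\mathfrak g)/I$. By (F2), the images of $z$ and $\Omega$ in $A$ are scalars $t$ and $c$. Apply the constructions of Sections 3 and 4 to the left $\mathfrak g$-module $A$:
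$$
B_I=\begin{cases}
T\bigl(A,\sqrt{c-t^2}\,\bigr)&\text{if } t\ne0,\\
K(A)&\text{if } t=0 \text{ and } I\ne\operatorname{Ann}\Bbbk,\\
\Bbbk&\text{if } I=\operatorname{Ann}\Bbbk .
\end{cases} \tag{4}
$$
Right multiplication on $A$ makes $B_I$ a $U(\mathfrak q)$-$U(\mathfrak g)$-bimodule. As a right module it is $A^n$, with $n=4,2,1$ respectively. So the left action is a homomorphism $\rho_I:U(\mathfrak q)\to\mathrm{Mat}_n(A)$.

Let $L$ be simple with annihilator $I$. Then $B_I\otimes_{U(\mathfrak g)}L=L^n$, with $U(\mathfrak q)$ acting through the matrices $\rho_I$. These are the matrices that define $S(L)$. Since $L$ is a faithful $A$-module, $L^n$ is a faithful $\mathrm{Mat}_n(A)$-module. Therefore
$$B_I\otimes_{U(\mathfrak g)}L\cong S(L),\qquad \operatorname{Ann}S(L)=\ker\rho_I .$$
In particular, $\operatorname{Ann}L$ determines $\operatorname{Ann}S(L)$.

*The ideal.* Let $\mathcal I$ be a primitive ideal of $U(\mathfrak q)$, and let $t$ be the scalar with $z-t\in\mathcal I$. Define $\phi:U(\mathfrak g)\to U(\mathfrak q)/\mathcal I$ and $I$ by
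$$
\phi(z)=t,\qquad
\phi(x_i)=\begin{cases}x_i-t^{-1}\xi_j\xi_k&\text{if } t\ne0,\\ x_i&\text{if } t=0,\end{cases}
\qquad\qquad I=\ker\phi . \tag{5}
$$
To justify this definition, take any simple $L$ with $\operatorname{Ann}S(L)=\mathcal I$. One exists because $\Pi$ preserves annihilators. On $S(L)=L^n$, the elements $\phi(z)$ and $\phi(x_i)$ act as $z$ and $x_i$ act on each copy of $L$. For $t=0$ this is clear, and for $t\neq0$ it holds because $t^{-1}\xi_j\xi_k=s_i$ in (2). The algebra $U(\mathfrak q)/\mathcal I$ acts faithfully on $S(L)$. Hence $\phi$ is a well-defined algebra homomorphism and $I=\operatorname{Ann}L$. In particular $I$ is primitive.

Formula (5) depends only on $\mathcal I$, and we saw that $\operatorname{Ann}L$ determines $\operatorname{Ann}S(L)$. So for every simple $\mathfrak g$-module $L$,
$$\operatorname{Ann}S(L)=\mathcal I\iff\operatorname{Ann}L=I .$$
Thus $S$ restricts to a bijection between the two sets in (ii), and on them it is given by $B_I\otimes_{U(\mathfrak g)}-$. ∎

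### Part (iii)

Let $S(L)$ have annihilator $\mathcal I_\lambda$, so that $t=\lambda_1+\lambda_2$. If $t=0$, apply Proposition 5.

Let $t\ne0$. By part (ii), the scalar $c$ depends only on $\mathcal I_\lambda$. To compute it, we may therefore assume that $S(L)$ itself has highest weight $\lambda$. A highest weight vector $v$ lies in one of the two copies of $V\otimes L$.

By (2) and linearity, $\overline{E_{12}}$ maps each copy to the other by $rE_{12}\otimes1$. Hence $v=v_1\otimes u$, where $v_1$ is the first basis vector of $V$ and $0\ne u\in L$. The remaining conditions on $v$ give
$$E_{12}u=0,\qquad (E_{11}-E_{22}+1)u=(\lambda_1-\lambda_2)u.$$
So $c=(\lambda_1-\lambda_2)^2$, and
$$c-t^2=-4\lambda_1\lambda_2 .$$
By Corollary 4, $S(L)\cong\Pi S(L)$ if and only if $\lambda_1\lambda_2=0$. This completes the proof of Theorem 1. ∎

We can now also describe the ideal (5) in terms of weights. For $\mathcal I=\mathcal I_\lambda$ with $\lambda_1+\lambda_2\neq0$, the vector $u$ shows that $I$ is the annihilator of the simple $\mathfrak g$-module of highest weight $(\lambda_1-\frac12,\lambda_2+\frac12)$. For $\lambda_1+\lambda_2=0$, a highest weight vector of $S(L)$ lies in a copy of $L$, so the corresponding highest weight is $\lambda$ itself.

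## 6. The other reading of "annihilated by"

This section is not needed for Theorem 1. It shows that part (ii) remains true if "with annihilator" is replaced on both sides by "with annihilator containing".

Let $\mathcal I$ and $I$ be related by (5), and let $L$ be a simple $\mathfrak g$-module.

* Suppose $\mathcal I\,S(L)=0$. Then $z$ acts on $L$ by the scalar $t$ of (5), and the pullback of $S(L)$ along $\phi$ is a sum of copies of $L$. So $IL=0$.
* Suppose $IL=0$. Then $B_I\otimes_{U(\mathfrak g)}L$ is killed by $\ker\rho_I=\mathcal I$. By (4) it equals $S(L)$, unless $L=\Bbbk$ and $I\subsetneq\operatorname{Ann}\Bbbk$. In that case it is $K(\Bbbk)$, whose unique simple quotient is $S(\Bbbk)$. In both cases $\mathcal I\,S(L)=0$.

So $S$ is also a bijection between the two larger sets. It is given by $B_I\otimes_{U(\mathfrak g)}-$, followed in the one exceptional case by passage to the simple quotient.

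That last step can be avoided by a formal change of bimodule. When $I\subsetneq\operatorname{Ann}\Bbbk$, take
$$B'=\bigoplus_L S(L)\otimes_\Bbbk L^*,$$
where $L$ runs over the isomorphism classes of simple modules killed by $I$, and $L^*$ is the full linear dual, viewed as a right module. Consider the natural map
$$L^*\otimes_{U(\mathfrak g)}X\to\operatorname{Hom}_{\mathfrak g}(X,L)^*.$$
It is bijective for $X=U(\mathfrak g)$, and both sides are right exact in $X$. So it is bijective for every finitely presented $X$. This includes every simple $X$, since $U(\mathfrak g)$ is noetherian. By (F2), we get $B'\otimes_{U(\mathfrak g)}X\cong S(X)$ for every simple $X$ killed by $I$.
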